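\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\hX}{\widehat X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}~{\em (#2)}}

\begin{document}

\title{On the Coding Theorem for Delayed Sequential Coding:\\ A Short Greedy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Ishwar gave a single-letter characterization of the rate-distortion region for
sequential coding of correlated sources with frame-delays. A short, self-contained proof
of their theorem is presented for any number of frames, any delay, and coupled
frame-specific distortion criteria, with slightly smaller cardinality bounds. The code is
designed from the last frame to the first, and a word is added to a codebook whenever it
raises the probability of success by more than a threshold. This gives deterministic
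fixed-length codes directly. No random codebooks, binning, Markov lemma, or channel
simulation are needed, and the only limit theorem used is the weak law of large numbers.
Short proofs are also given of the two main consequences for Gauss--Markov sources: the
optimality of idealized differential predictive coding, and the optimality of a $k$-frame
delay for sources of order $k$.
\end{abstract}

\section{Introduction}

A video coder receives its frames one at a time. In predictive schemes such as
differential predictive coded modulation (DPCM), both encoder and decoder are causal (C):
each frame is described and reproduced before the next one arrives. If either side may
wait for a few frames, it becomes noncausal (NC). Ma and Ishwar~\cite{MI} determined the
rate-distortion regions of the resulting C--C, C--NC, and NC--C systems and compared them
with joint coding (JC) of all the frames. Their central theorem describes the C--NC
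region. It is proved for three frames and unit delay \cite[Theorem~3]{MI} and stated in
general \cite[Theorem~5]{MI}.

The purpose of this paper is to prove the general theorem, cardinality bounds included, by
an elementary argument. The whole proof is in Appendices~\ref{app:forward}
and~\ref{app:converse}.

Sequential coding of correlated sources was introduced by Viswanathan and
Berger~\cite{VB}, who solved the two-frame C--C problem; see Yang et al.~\cite{Yang} for
any number of frames. The difficulty in the forward part is that a codeword chosen now
must work well with frames that have not yet arrived. In~\cite{MI} this is handled by
strong typicality and the Markov lemma, in a random coding and binning argument with
eleven error events.

The shortest alternative known to us simulates the test channel stage by stage with the
strong functional representation lemma of Li and El~Gamal~\cite{LE}. Atay, Chandrasekaran,
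and Kostina~\cite{ACK} do this for the total rate under one averaged cost. Cai, Chen, and
Khisti~\cite{CCK} do it for individual rates and distortions in a delayed system with
common randomness. On that route much of the work lies in the lemma, whose proof selects a
point of a Poisson process and bounds the entropy of its index. The codes obtained have
variable length. To reach the theorem of~\cite{MI}, one must still convert them to fixed
length and remove the randomness while keeping all the rate and distortion constraints.

In contrast, we never need the codewords to resemble outputs of the test channel. We start
from the test channel and replace its stages by quantizers, \emph{beginning with the last
stage}. When a stage is replaced, the earlier ones are still ideal, so the loss can be
computed under an iid law. One greedy inequality bounds this loss, and the losses add up.
The converse follows the outline of~\cite{MI}, with auxiliary variables chosen so that a
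single chain rule covers every stage. We then derive the two Gauss--Markov results
highlighted in~\cite{MI}, each from a linear regression.

The tools have precedents. Comparing a greedy solution with a fractional one is classical
in covering and submodular maximization~\cite{Lovasz,NWF}, and Barman and Fawzi~\cite{BF}
applied it to channel coding. Greedy quantizers are studied in~\cite{LP}, and single-source
rate-distortion theory without random coding in~\cite{Ito}. Our one-stage bound is a weaker
form of the classical random coding bound \cite[Section~9.3]{Gallager}. Dynamic programming
is familiar in sequential coding~\cite{Tatikonda}, and a backward recursion appears in
Merhav's random codes for successive refinement~\cite{Merhav}. The cardinality argument is
the usual support reduction, in the multiplicative form of~\cite{GA}. Our contribution is
to apply the greedy bound backwards, with the probability of eventual success as the
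reward, and to show that this alone gives the forward part.

Section~II sets up the problem. Section~III states the theorem and derives its corollaries,
Section~IV treats encoding delays, and Section~V concludes.

{\bf Notation:} We write $A^j=(A_1,\ldots,A_j)$ and $A_l^j=(A_l,\ldots,A_j)$. A superscript
larger than the number of frames $T$ is read as $T$. Boldface $\bX_j$ stands for the block
$(X_j(1),\ldots,X_j(n))$, and $A(i-)=(A(1),\ldots,A(i-1))$. The Markov chain $A-B-C$ means
that $A$ and $C$ are independent given $B$. Logarithms are binary, and $t^+=\max\{t,0\}$.

\section{Problem formulation}

\subsection{Statistical model}
There are $T$ frames $\bX_1,\ldots,\bX_T$ of $n$ pixels each. The vectors $X^T(i)$,
$i=1,\ldots,n$, are iid copies of a vector $X^T$ with an arbitrary distribution. The source
alphabets $\mathcal X_j$ and reproduction alphabets $\widehat{\mathcal X}_j$ are finite,
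except where Gaussian sources are discussed.

\subsection{Delayed sequential coding systems}
In a C--NC system with delay $k\in\{0,\ldots,T-1\}$, encoder $j$ sends a message
$S_j\in\{1,\ldots,M_j\}$ which is a function of $\bX^j$. Decoder $j$ outputs a block
$\widehat{\bX}_j$ which is a function of $S^{j+k}$. All these maps are deterministic. The
C--C system is the case $k=0$. The JC system is the case $k=T-1$ with only the last encoder
active.

\subsection{Operational rate-distortion regions}
For each $j$, let $d_j(x^T,\hat x^T)$ be a finite nonnegative function, and let $d_j^{(n)}$
be its average over the $n$ pixels. This includes the coupled criteria $d_j(x_j,\hat x^j)$
of~\cite{MI}. A tuple $(\bR,\bD)=(R_1,\ldots,R_T,D_1,\ldots,D_T)$ is \emph{admissible} if,
for each $\epsilon>0$ and all large $n$, some code satisfies
\begin{equation}\label{eq:adm}
\tfrac1n\log M_j\le R_j+\epsilon,\qquad
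E\big[d_j^{(n)}(\bX^T,\widehat{\bX}^T)\big]\le D_j+\epsilon,\qquad j=1,\ldots,T.
\end{equation}
The admissible tuples form the region $\mathcal R_k^{C-NC}$. The least admissible
$\sum_jR_j$ at a given $\bD$ is denoted by $R_{k,sum}^{C-NC}(\bD)$.

\section{Results for the C--NC system}

\subsection{Rate-distortion region}

\stmt{Theorem 1}{C--NC rate-distortion region, Ma and Ishwar}
A tuple $(\bR,\bD)$ belongs to $\mathcal R_k^{C-NC}$ if and only if there are finite-valued
auxiliary variables $U^{T-1}$, reproductions $\hX^T$, and functions $g_j$ such that, with
$U_T:=\hX_{T-k}^T$,
\begin{align}
&R_j\ge I(X^j;U_j|U^{j-1}), && 1\le j\le T,\label{eq:R}\\
&D_j\ge E[d_j(X^T,\hX^T)], && 1\le j\le T,\label{eq:D}\\
&\hX_j=g_j(U^{j+k}), && 1\le j<T-k,\label{eq:g}\\
&U_j-(X^j,U^{j-1})-X_{j+1}^T, && 1\le j<T.\label{eq:M}
\end{align}
The same region is obtained if one also requires
\begin{equation}\label{eq:card}
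|\mathcal U_j|\le\prod_{l\le j}|\mathcal X_l|\prod_{l<j}|\mathcal U_l|+2T-j,
\qquad 1\le j<T.
\end{equation}

This is \cite[Theorem~5]{MI}, where the last term of (\ref{eq:card}) is $2T$. For $T=3$ we
get $|\mathcal U_1|\le|\mathcal X_1|+5$ and
$|\mathcal U_2|\le|\mathcal X_1|^2|\mathcal X_2|+5|\mathcal X_1||\mathcal X_2|+4$. Hence the
cases $k=0$ and $k=1$ contain Theorems~1 and~3 of~\cite{MI} with their cardinality bounds.

We use the chains (\ref{eq:M}) in the equivalent form
\begin{equation}\label{eq:C}
U^j-X^j-X_{j+1}^T,\qquad 1\le j<T.
\end{equation}
To see the equivalence, expand
$I(U^j;X_{j+1}^T|X^j)=\sum_{l\le j}I(U_l;X_{j+1}^T|X^j,U^{l-1})$. The $l$-th term is at most
$I(U_l;X_{l+1}^T|X^l,U^{l-1})$, with equality when $l=j$.

The forward part is proved in Appendix~\ref{app:forward} and the converse in
Appendix~\ref{app:converse}. The code has a simple description. Encoder $j$ has one codebook
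for each sequence of earlier codewords. It picks the word that maximizes the probability,
given the frames seen so far, that all $T$ distortion targets will be met in the end. This
probability depends on the later codebooks, which have already been designed. Each codebook
is grown until no further word improves the average of this probability by more than
$1/M_j$. Since a probability cannot exceed one, the codebook has at most $M_j$ words.

\subsection{Sum-rate region}

\stmt{Corollary 1.1}{C--NC sum-rate, \cite[Corollary~5.1]{MI}}
$R_{k,sum}^{C-NC}(\bD)$ is the minimum of $I(X^T;\hX^T)$ subject to (\ref{eq:D}) and
\begin{equation}\label{eq:Ck}
\hX^j-X^{j+k}-X_{j+k+1}^T,\qquad 1\le j<T-k.
\end{equation}

\begin{IEEEproof}
By (\ref{eq:M}), the right sides of (\ref{eq:R}) add up to
$\sum_jI(X^T;U_j|U^{j-1})=I(X^T;U^T)\ge I(X^T;\hX^T)$. Also, (\ref{eq:g}) and (\ref{eq:C})
imply (\ref{eq:Ck}). Conversely, given (\ref{eq:Ck}), take $U_j$ constant for $j\le k$ and
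$U_j=\hX_{j-k}$ for $k<j<T$. Then (\ref{eq:g}) and (\ref{eq:C}) hold, and the sum equals
$I(X^T;\hX^T)$.
\end{IEEEproof}

For this last choice of $U^T$, the chains (\ref{eq:M}) are the form of (\ref{eq:Ck}) used
in~\cite{MI}. When $k=T-1$ there are no chains, and the minimum is the JC rate $R^{JC}(\bD)$.

\subsection{Sum-rates for Gauss--Markov sources and MSE}

Now let $X^T$ be zero-mean Gaussian with covariance $\Sigma$ and variances $\sigma_j^2>0$.
Use the mean squared error (MSE) criteria $d_j=(x_j-\hat x_j)^2$, and assume all $D_j>0$,
since otherwise the rates are infinite. As in~\cite{MI}, we evaluate the minimum in
Corollary~1.1 over real-valued $\hX^T$. Appendix~\ref{app:gauss} verifies that the values
found are also the operational sum-rates.

For a first-order Markov source write $X_{j+1}=a_jX_j+N_j$, where $N_j$ is independent of
$X^j$ and has variance $q_j\ge0$. Put $v_1=\sigma_1^2$ and $v_{j+1}=a_j^2D_j+q_j$.

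\stmt{Corollary 1.2}{C--C optimality of idealized DPCM, \cite[Corollaries~1.2 and~1.3]{MI}}
If $D_j\le v_j$ for all $j$, then
\[
R_{0,sum}^{C-NC}(\bD)=\sum_{j=1}^T\frac12\log\frac{v_j}{D_j},
\]
and idealized DPCM attains this value.
\medskip

The result is given for $T=3$ in~\cite{MI} and for general $T$ in~\cite{CT}. The lower bound
in~\cite{MI} relies on an entropy inequality from~\cite{VB}. The proof in
Appendix~\ref{app:dpcm} needs only the maximum entropy property of the Gaussian law.

\stmt{Corollary 1.3}{JC-optimality of delay $k$, \cite[Corollaries~3.2 and~5.2]{MI}}
Let $\Lambda=\mathrm{diag}(\bD)$. If $X^T$ is Markov of order $k$ and $\Sigma-\Lambda$ is
positive semidefinite, then
\[
R_{k,sum}^{C-NC}(\bD)=R^{JC}(\bD)=\frac12\log\frac{\det\Sigma}{D_1\cdots D_T}.
\]

\begin{IEEEproof}
Write $X$ and $\hX$ for the column vectors. Note that $\Sigma$ is positive definite. The MSE
constraints alone give the Shannon lower bound
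\[
I(X;\hX)\ge h(X)-\sum_j\tfrac12\log(2\pi eD_j)=\tfrac12\log(\det\Sigma/\det\Lambda).
\]
Equality holds for the test channel $X=\hX+Z$ of~\cite{MI}, where
$\hX\sim\mathcal N(0,\Sigma-\Lambda)$ and $Z\sim\mathcal N(0,\Lambda)$ are independent.
Regressing $Z$ on $X$ gives $Z=\Lambda\Sigma^{-1}X+G$ with $G$ independent of $X$. Thus
\[
\hX=X-\Lambda\Sigma^{-1}X-G.
\]
The source density is a product of factors, each involving at most $k+1$ consecutive
coordinates, so $(\Sigma^{-1})_{jl}=0$ for $|j-l|>k$. Therefore $\hX^j$ is a function of
$(X^{j+k},G)$, which proves (\ref{eq:Ck}).
\end{IEEEproof}

The band structure of $\Sigma^{-1}$ is also the basis of the Gaussian construction
in~\cite{CCK}.

\section{Results for the NC--NC system}

Suppose that encoder $j$ sees $\bX^{j+k_1}$ and decoder $j$ sees $S^{j+k_2}$. The NC--C
system is the case $k_2=0$. Regroup the frames as $Y_1=X^{k_1+1}$ and $Y_j=X_{j+k_1}$ for
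$j\ge2$, with $Y_j$ constant if $j+k_1>T$.

\stmt{Corollary 1.4}{Encoding delays, \cite[Theorem~4(i) and Corollary~6.1]{MI}}
The region of this system is given by Theorem~1 for the sources $Y^T$ and delay $k_2$. Its
minimum sum-rate equals $R_{k,sum}^{C-NC}(\bD)$ with $k=\min\{k_1+k_2,T-1\}$.\footnote{For
$T=3$, $k_1=1$, $k_2=0$ this gives $|\mathcal U_1|\le|\mathcal X_1||\mathcal X_2|+5$. The bound
$|\mathcal X_1|+6$ in \cite[Theorem~4(i)]{MI} appears to be a misprint: if $R_2=0$ and $X_2$ is
reproduced exactly, then $U_1$ must determine $X_2$.}

\begin{IEEEproof}
Since $Y^j=X^{j+k_1}$, the system is a C--NC system for $Y^T$. For these sources,
(\ref{eq:Ck}) reads $\hX^j-X^{j+k_1+k_2}-X_{j+k_1+k_2+1}^T$.
\end{IEEEproof}

\section{Concluding remarks}

The forward part of the delayed sequential coding theorem is one greedy inequality applied
$T$ times. Because that inequality allows an arbitrary reward, the effect of future frames,
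the decoding delay, and the coupling between distortion criteria all enter through the reward
and need no separate analysis. The proof is therefore the same for every $T$ and $k$.

\appendices

\section{Theorem 1 forward proof}\label{app:forward}

The two lemmas below involve no blocklength. In both, the $U$'s are finite-valued, the sources
may be finite-valued or Euclidean, and all functions are measurable.

\subsection{One stage}

\stmt{Lemma 1}{Greedy codebook}
Let $(Y,U)$ be a random pair, $w(y,u)\in[0,1]$ a reward, $M$ a positive integer, and $K>0$.
Put $L=p(U|Y)/p(U)$. There is a map $\phi$ taking at most $M$ values such that
\[
E[w(Y,\phi(Y))]\ge E[w(Y,U)]-\Pr(L>K)-K/M.
\]

\begin{IEEEproof}
For a codebook $\mathcal C\subseteq\mathcal U$, let
$w_{\mathcal C}(y)=\max_{u\in\mathcal C}w(y,u)$. Start with any one word, and keep adding words
as long as some word raises $E[w_{\mathcal C}(Y)]$ by more than $1/M$. This expectation lies in
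$[0,1]$, so fewer than $M$ words are added. For the final codebook, the gain
$\Delta(y,u)=(w(y,u)-w_{\mathcal C}(y))^+$ satisfies $E[\Delta(Y,u)]\le1/M$ for every $u$. We use
$\Delta\le1$ where $L>K$, and $p(u|y)\le Kp(u)$ elsewhere:
\[
E[w(Y,U)-w_{\mathcal C}(Y)]\le E[\Delta(Y,U)]
\le\Pr(L>K)+K\sum_up(u)E[\Delta(Y,u)]\le\Pr(L>K)+\frac KM.
\]
Let $\phi(y)$ be the first word of $\mathcal C$ that attains $w_{\mathcal C}(y)$.
\end{IEEEproof}

\subsection{$T$ stages}

\stmt{Lemma 2}{Backward replacement}
Let $(X^T,U^T)$ satisfy (\ref{eq:C}), and let $w(x^T,u^T)\in[0,1]$. Given positive integers
$M_j$ and numbers $K_j>0$, put
\[
L_j=\frac{p(U_j|X^j,U^{j-1})}{p(U_j|U^{j-1})},\qquad
\delta_j=\Pr(L_j>K_j)+\frac{K_j}{M_j}.
\]
There are maps $\phi_j(x^j,u^{j-1})$, taking at most $M_j$ values for each fixed $u^{j-1}$, such
that the words $V_j=\phi_j(X^j,V^{j-1})$ satisfy
\[
E[w(X^T,V^T)]\ge E[w(X^T,U^T)]-\sum_{j=1}^T\delta_j.
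\]

\begin{IEEEproof}
We use induction on $T$; the case $T=1$ is Lemma~1. For each $u^{T-1}$, apply Lemma~1 to the pair
$(X^T,U_T)$ conditioned on $U^{T-1}=u^{T-1}$, with reward $w(\cdot,u^{T-1},\cdot)$. Call the
resulting map $\phi_T(\cdot,u^{T-1})$. If $u^{T-1}$ has probability zero, use any constant map.
Averaging over $u^{T-1}$ gives
\begin{equation}\label{eq:last}
E\big[w\big(X^T,U^{T-1},\phi_T(X^T,U^{T-1})\big)\big]\ge E[w(X^T,U^T)]-\delta_T.
\end{equation}
Obtain $\phi_1,\ldots,\phi_{T-1}$ from the induction hypothesis, applied with the reward
\[
w'(x^{T-1},u^{T-1})
=E\big[w\big(X^T,u^{T-1},\phi_T(X^T,u^{T-1})\big)\,\big|\,X^{T-1}=x^{T-1}\big].
\]
Since $U^{T-1}-X^{T-1}-X_T$, the left side of (\ref{eq:last}) equals $E[w'(X^{T-1},U^{T-1})]$.
Since $V^{T-1}$ is a function of $X^{T-1}$, we likewise have
$E[w(X^T,V^T)]=E[w'(X^{T-1},V^{T-1})]$. Hence
\[
E[w(X^T,V^T)]\ge E[w'(X^{T-1},U^{T-1})]-\sum_{j<T}\delta_j
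\ge E[w(X^T,U^T)]-\sum_{j\le T}\delta_j,
\]
as claimed.
\end{IEEEproof}

\subsection{Rates and distortions}

Assume (\ref{eq:R})--(\ref{eq:M}) and fix $\epsilon>0$. Each $\hX_j$ is a function of $U^{j+k}$:
it is $g_j(U^{j+k})$ or a component of $U_T$. Applied pixel by pixel, these functions turn any
blocks $\mathbf u^T$ into reproductions. Let $w(\mathbf x^T,\mathbf u^T)=1$ if these reproductions
have $d_j^{(n)}\le D_j+\epsilon/2$ for all $j$, and let $w=0$ otherwise.

Let $(\bX^T,\mathbf U^T)$ consist of $n$ iid copies of $(X^T,U^T)$. These blocks satisfy
(\ref{eq:C}). Apply Lemma~2 to them with
\[
K_j=2^{n(R_j+\epsilon/2)},\qquad M_j=\lfloor2^{n(R_j+\epsilon)}\rfloor.
\]
Under the iid law, $\frac1n\log L_j$ and $d_j^{(n)}$ are averages of iid terms, with means at most
$R_j$ and $D_j$ by (\ref{eq:R}) and (\ref{eq:D}). The weak law of large numbers gives
$\delta_j\to0$ and $E[w(\bX^T,\mathbf U^T)]\to1$. Therefore $E[w(\bX^T,\mathbf V^T)]\to1$.

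Encoder $j$ computes $\mathbf V^j$ from $\bX^j$ and sends the position of $\mathbf V_j$ among the at
most $M_j$ values of $\phi_j(\cdot,\mathbf V^{j-1})$. Decoder $j$ recovers $\mathbf V^{j+k}$ from
$S^{j+k}$, one word after another, and forms $\widehat{\bX}_j$. The $j$-th expected distortion is at
most $D_j+\epsilon/2+o(1)\max d_j$. So (\ref{eq:adm}) holds for all large $n$.
\hfill$\blacksquare$

\section{Theorem 1 converse proof}\label{app:converse}

\subsection{Information inequalities}\label{app:info}

Take a code satisfying (\ref{eq:adm}). Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of the
frames. Set
\[
X^T=X^T(Q),\qquad\hX^T=\hX^T(Q),\qquad A=(Q,X^T(Q-)),\qquad U_j=(A,S_j),\quad1\le j\le T.
\]
Then $X^T$ has the source distribution, $E[d_j(X^T,\hX^T)]\le D_j+\epsilon$, and $\hX_j$ is a
function of $U^{j+k}$. The variable $B=(Q,(X^T(i))_{i\ne Q})$ is independent of $X^T$, and $U^j$ is a
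function of $(X^j,B)$. This proves (\ref{eq:C}). Since $A$ is independent of $X^T$, the chain rule
gives
\begin{align*}
I(X^j;U_j|U^{j-1})\le I(X^T;S_j|A,S^{j-1})
&=\frac1n\sum_{i=1}^nI\big(X^T(i);S_j\,\big|\,X^T(i-),S^{j-1}\big)\\
&=\frac1nI(\bX^T;S_j|S^{j-1})\le\frac1n\log M_j\le R_j+\epsilon.
\end{align*}
Finally, replace $U_T$ by $\hX_{T-k}^T$. This is a function of $U^T$, so the last information term
does not increase. Thus (\ref{eq:R})--(\ref{eq:M}) hold with $R_j+\epsilon$ and $D_j+\epsilon$ in
place of $R_j$ and $D_j$.

\subsection{Cardinality bounds}

We shrink $\mathcal U_j$ for $j=1,\ldots,T-1$ in turn, keeping the functions in (\ref{eq:g}). Let $p$
be the current pmf of $(X^T,U^T)$, and discard the letters of $\mathcal U_j$ that have probability
zero. For weights $\lambda(u_j)\ge0$ put
\[
p_\lambda(x^T,u^T)=\lambda(u_j)\,p(x^T,u^T).
\]
Require $p_\lambda$ and $p$ to have the same marginal on $(X^j,U^{j-1})$. This imposes
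$m=\prod_{l\le j}|\mathcal X_l|\prod_{l<j}|\mathcal U_l|$ linear equations on $\lambda$ and makes
$p_\lambda$ a pmf.

For $j\le l<T$, (\ref{eq:C}) gives
$p_\lambda(x^T,u^l)=p_\lambda(x^l,u^l)\,p(x_{l+1}^T|x^l)$, so the $l$-th chain in (\ref{eq:C}) still
holds. Taking $l=j$ and summing over $u_j$ shows that the law of $(X^T,U^{j-1})$ is unchanged. Hence so
are the source distribution, the earlier chains, and the first $j-1$ information terms in
(\ref{eq:R}).

There remain $2T-j+1$ quantities: the $T$ expected distortions, the terms $I(X^l;U_l|U^{l-1})$ for
$l>j$, and $H(X^j|U^{j-1})-H(X^j|U^j)$. The entropy $H(X^j|U^{j-1})$ is fixed. Each of the other
expressions has the form $\sum_{u_j}\lambda(u_j)p(u_j)c(u_j)$ with $c$ not depending on $\lambda$,
because reweighting does not alter the conditional law given $U_j=u_j$. So all these quantities are
affine in $\lambda$.

Hold all but one of them at their current values. The feasible $\lambda\ge0$ are now defined by
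$m+2T-j$ equations. They form a polytope that contains $\lambda\equiv1$ and is bounded because
$\sum\lambda(u_j)p(u_j)=1$. The remaining quantity is minimized at a vertex. A vertex has at most
$m+2T-j$ nonzero entries, since otherwise the equations would allow a perturbation of those entries in
two opposite directions. Replacing $p$ by this $p_\lambda$ gives (\ref{eq:card}) for $j$, and no rate or
distortion increases.

\subsection{Taking limits}

Under (\ref{eq:card}) there are only finitely many choices of alphabets and functions $g_j$, up to
relabeling. Let $\epsilon\to0$ along a sequence on which this choice is constant and the pmfs converge.
Expectations and conditional mutual informations are continuous in the pmf, and each Markov chain says
that a conditional mutual information is zero. The limit therefore satisfies
(\ref{eq:R})--(\ref{eq:card}).
\hfill$\blacksquare$

\section{Corollary 1.2 proof}\label{app:dpcm}

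\emph{Upper bound:} Idealized DPCM quantizes each prediction error with a Gaussian test channel. With
$a_0\hX_0=0$ and $c_j=1-D_j/v_j$, it is described by
\[
W_j=X_j-a_{j-1}\hX_{j-1},\qquad\widehat W_j=c_jW_j+G_j,\qquad\hX_j=a_{j-1}\hX_{j-1}+\widehat W_j,
\]
where the $G_j\sim\mathcal N(0,c_jD_j)$ are independent of each other and of the source. The chains
(\ref{eq:Ck}) hold with $k=0$. Suppose that $W_j\sim\mathcal N(0,v_j)$ is independent of $\hX^{j-1}$, as
is true for $j=1$. Then $X_j-\hX_j=W_j-\widehat W_j$ has variance $D_j$ and is uncorrelated with
$\widehat W_j$, so it is independent of $\hX^j$. It follows that $W_{j+1}=a_j(X_j-\hX_j)+N_j$ has variance
$v_{j+1}$ and is independent of $\hX^j$. By induction the MSE constraints hold, and
\[
I(X^T;\hX^T)=\sum_jI(X^j;\hX_j|\hX^{j-1})=\sum_jI(W_j;\widehat W_j)=\sum_j\tfrac12\log(v_j/D_j).
\]

\emph{Lower bound:} This part holds for all positive $\bD$. For any feasible $\hX^T$, the chain rule in
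reverse time gives
\[
I(X^T;\hX^T)\ge I(X_T;\hX_T)+\sum_{j<T}I(X_j;\hX_j|X_{j+1}^T).
\]
The first term is at least $\frac12\log(\sigma_T^2/D_T)$. We claim that
\begin{equation}\label{eq:term}
I(X_j;\hX_j|X_{j+1}^T)\ge\frac12\log\frac{\sigma_j^2\,v_{j+1}}{\sigma_{j+1}^2D_j},\qquad j<T.
\end{equation}
If $q_j=0$, the right side is zero. Otherwise, estimate $X_j$ by
$\hX_j+(a_jD_j/v_{j+1})(X_{j+1}-a_j\hX_j)$. The error is
\[
\frac{q_j(X_j-\hX_j)-a_jD_jN_j}{v_{j+1}}.
\]
By (\ref{eq:Ck}), $N_j$ is independent of $(X_j,\hX_j)$. So the error has second moment at most
$(q_j^2D_j+a_j^2D_j^2q_j)/v_{j+1}^2=q_jD_j/v_{j+1}$. (This variance also appears in the semidefinite
program of Tanaka et al.~\cite{Tanaka}.) Consequently
\[
h(X_j|X_{j+1}^T,\hX_j)\le\tfrac12\log(2\pi e\,q_jD_j/v_{j+1}),
\]
whereas $h(X_j|X_{j+1}^T)=h(X_j|X_{j+1})=\frac12\log(2\pi e\,q_j\sigma_j^2/\sigma_{j+1}^2)$. Subtracting
proves (\ref{eq:term}). When the bounds are added, the variances telescope and leave
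$\sum_j\frac12\log(v_j/D_j)$.
\hfill$\blacksquare$

\section{Operational meaning of Corollaries 1.2 and 1.3}\label{app:gauss}

\emph{Converse:} The argument of Appendix~\ref{app:info} does not use finiteness of the source
alphabets. As in Corollary~1.1, a code satisfying (\ref{eq:adm}) yields $\hX^T$ that obeys (\ref{eq:Ck}),
has MSEs at most $D_j+\epsilon$, and has $I(X^T;\hX^T)\le\sum_jR_j+T\epsilon$. The lower bounds proved for
both corollaries are valid and continuous for all positive $\bD$, so we may let $\epsilon\to0$.

\emph{Forward part:} Take the optimal $\hX^T$ and $\eta>0$. Replace each $\hX_j$ by a finite-valued
function of itself with MSE at most $D_j+\eta$. This keeps (\ref{eq:Ck}) and does not increase
$I(X^T;\hX^T)$. Choose $U^T$ as in Corollary~1.1 and follow Appendix~\ref{app:forward}. The summands of
$\log L_j$ are integrable because $U_j$ is finite-valued. Only the final estimate, which used $\max d_j$,
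has to change. The reproductions are bounded and the sources have finite fourth moments, so
$E[(d_j^{(n)})^2]$ is bounded in $n$. By the Cauchy--Schwarz inequality, the event $w=0$ contributes $o(1)$
to the expected distortion.

Thus the distortions $D_j+\eta$ are admissible with a rate vector whose sum is at most the claimed value.
Let $\eta\to0$ along a sequence on which these vectors converge. The limit is admissible, since the set of
admissible tuples is closed by its definition.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{MI} N.~Ma and P.~Ishwar, ``On delayed sequential coding of correlated sources,''
arXiv:cs/0701197; \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011. Statement numbers refer to the arXiv
version.

\bibitem{VB} H.~Viswanathan and T.~Berger, ``Sequential coding of correlated sources,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.

\bibitem{Yang} E.-H.~Yang, L.~Zheng, D.-K.~He, and Z.~Zhang, ``Rate distortion theory for causal video
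coding: Characterization, computation algorithm, and comparison,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, 2011.

\bibitem{LE} C.~T.~Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding
theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{ACK} E.~U.~Atay, V.~Chandrasekaran, and V.~Kostina, ``Rate-cost tradeoffs in nonlinear control,''
arXiv:2604.20369, 2026.

\bibitem{CCK} L.~Cai, J.~Chen, and A.~Khisti, ``Neural video coding under limited delay: Theoretical
optimality and system design,'' arXiv:2610.25729, 2026.

\bibitem{Lovasz} L.~Lov\'asz, ``On the ratio of optimal integral and fractional covers,''
\emph{Discrete Math.}, vol.~13, 1975.

\bibitem{NWF} G.~L.~Nemhauser, L.~A.~Wolsey, and M.~L.~Fisher, ``An analysis of approximations for
maximizing submodular set functions---I,'' \emph{Math. Programming}, vol.~14, 1978.

\bibitem{BF} S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal channel coding,'' arXiv:1508.04095,
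2015.

\bibitem{LP} H.~Luschgy and G.~Pag\`es, ``Greedy vector quantization,'' arXiv:1409.0732, 2014.

\bibitem{Ito} Y.~Ito, ``Direct theorem of rate-distortion theory for general sources without random
coding'' (in Japanese), bachelor's thesis, Shinshu University, 2019.

\bibitem{Gallager} R.~G.~Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Tatikonda} S.~Tatikonda, ``Control under communication constraints,'' Ph.D. dissertation, MIT,
2000.

\bibitem{Merhav} N.~Merhav, ``Universal random coding for successive refinement of individual sequences
based on Lempel-Ziv complexity,'' arXiv:2608.24355, 2026.

\bibitem{GA} A.~A.~Gohari and V.~Anantharam, ``Evaluation of Marton's inner bound for the general broadcast
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{CT} G.~Cocco and L.~Toni, ``The sum-rate-distortion region of correlated Gauss-Markov sources,''
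arXiv:1804.03420, 2018.

\bibitem{Tanaka} T.~Tanaka, K.-K.~K.~Kim, P.~A.~Parrilo, and S.~K.~Mitter, ``Semidefinite programming
approach to Gaussian sequential rate-distortion trade-offs,'' arXiv:1411.7632, 2014.

\end{thebibliography}

\end{document}
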